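# The optimal loss of error exponent in high-rate decentralized detection of dependent processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sensors observe consecutive samples of a stationary process in $\mathbb R^d$. They send on average $\log_2N$ bits each to a fusion center, which performs a Neyman–Pearson test. Under an identifiability condition, we find the exact asymptotics of the smallest loss of error exponent over all measurable, sensor-dependent and randomized quantizers, at every false-alarm level. The result covers hidden Markov models and stationary Gaussian processes. For scalar hidden Markov models on an interval we find the optimum without identifiability. The previously known constant can exceed this optimum by an arbitrarily large factor.

## 1. Previous results and what is new

Let $K$ be the error exponent without quantization. Poor [4] and Gupta and Hero [3] studied the high-rate loss for i.i.d. observations.

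Villard, Bianchi, Moulines and Piantanida [1] treated hidden Markov models on a compact interval. They assume that all sensors use the same $N$ intervals, with a continuous positive limiting point density $\zeta$. The loss is then asymptotic to $(24N^2)^{-1}\int p_0F/\zeta^2$, where $F(y)$ is the conditional second moment, given $Y_0=y$, of the derivative of the log-likelihood ratio. Minimizing over $\zeta$ gives the constant
$$\tfrac1{24}\Big(\int (p_0F)^{1/3}dy\Big)^3. \tag{1}$$

The strongest result I know for dependent data is that of Villard and Bianchi [2]. They prove the analogous formula, of order $N^{-2/d}$, on bounded convex subsets of $\mathbb R^d$. They assume $C^3$ densities, forgetting at rate $m^{-6-\epsilon}$, and a common quantizer whose cells have diameter $O(N^{-1/d})$ and convergent density and shape profiles. They leave the optimum for $d\ge2$ undetermined.

Neither paper gives a converse for general quantizers, and neither theorem covers the Gauss–Markov example of [1]. The optimality theory of [5–8] concerns independent observations.

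This paper proves the following.

1. The optimal constant in every dimension, with a strong converse over all quantizers and bit allocations, under an identifiability condition (Theorem 1). In particular, identical deterministic quantizers attain it.
2. The optimal constant for the models of [1] without identifiability (Theorem 2). This determines exactly when (1) is optimal.
3. The optimal constant for Gaussian processes, including the example of [1] (Corollary 3).

We need only $C^1$ densities with equicontinuous scores, and no mixing rate. Our hypotheses include the models of [1]. I do not claim that they are implied by the abstract hypotheses of [2].

**Borrowed ideas.** The determinant in our constant is familiar from quantization with a given single-letter distortion [10, 11]. The link between disconnected cells and equivalent inputs appears in functional quantization [12]. Conditioning on the acceptance event is the change-of-measure method of Gu–Effros and Tyagi–Watanabe [13]. Hiding a sparse set of sites is adapted from the standard proof of the variational principle for Gibbs measures.

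## 2. Setting and results

### Hypotheses

Let $\mathcal Y\ni0$ be either $\mathbb R^d$ or a compact convex subset with nonempty interior. Let $P_0,P_1$ be stationary laws of $Y\in\mathcal Y^{\mathbb Z}$ with positive $C^1$ Lebesgue densities $p_i^I$ on every finite interval $I$. Put
$$s^I_{i,k}=\nabla_{y_k}\log p_i^I,\qquad L_n=\log\frac{p_0}{p_1}(Y_{1:n}).$$

**(H1)** There are weights $c_j>0$ with $\sum_{j\in\mathbb Z}c_j=1$, a constant $C_0\ge1$, and a finite nondecreasing $\omega$ with $\omega(0+)=0$, such that for all $I,i,k$,
$$|s^I_{i,k}(y)|\le C_0(1+\|y\|_k),\qquad |s^I_{i,k}(y)-s^I_{i,k}(y')|\le\omega(\|y-y'\|_k).$$
Here $\|y\|_k=\sum_jc_{j-k}|y_j|$.

**(H2)** For each $m$, $\ \sup_{|f|,|g|\le1}|\mathrm{Cov}_0(f(Y_{0:m}),g(Y_{t:t+m}))|\to0$ as $t\to\infty$.

**(H3)** If $\mathcal Y=\mathbb R^d$, then also:

- (a) $E_0e^{t|Y_0|}<\infty$ for some $t>0$.
- (b) $s^I_{i,0}(y)$ has a limit $s_i(y)$ as $I\uparrow\mathbb Z$ whenever $\|y\|_0<\infty$, and $L_n/n$ converges in $L^1(P_0)$ to a constant $K$.
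- (c) $-\log p_1^I(y_E\mid y_{I\setminus E})\le C\sum_{k\in E}(1+\|y\|_k)^2$ for all $E\subset I$.

For compact $\mathcal Y$, (a) and (b) hold automatically (Section 3), and (c) is not needed. Section 8 verifies the hypotheses for two classes.

**Regular hidden Markov pairs.** Under $P_i$, $X$ is a stationary Markov chain on a standard Borel space. For some $m$, its $m$-step kernel has a density with values in $[\sigma^-,\sigma^+]\subset(0,\infty)$ with respect to a probability $\lambda$. Given $X$, the $Y_k$ are independent with positive $C^1$ densities $g(X_k,\cdot)$.

We require $\psi(x,y)=\nabla_y\log g(x,y)$ to be uniformly continuous in $y$, uniformly in $x$, with $\psi(x,0)$ and $\psi(x,y)-\psi(x',y)$ bounded. If $\mathcal Y=\mathbb R^d$, we also require $m=1$ and $\sup_x\int e^{t|y|}g(x,y)\,dy<\infty$ for some $t>0$.

This class contains the models of [1], since bounds on $g$ and $\partial_y^3g$ on an interval also bound the intermediate derivatives. It also allows bounded signals in Gaussian noise.

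**Gaussian pairs.** Both laws are centered Gaussian, with absolutely summable covariances and everywhere positive definite spectral densities $S_0,S_1$.

### The optimal loss

A *scheme* consists of Borel maps $\xi_k:\mathcal Y\to\{1,\dots,N_k\}$, $1\le k\le n$, with $\prod_kN_k\le N^n$, and a test based on $(\xi_k(Y_k))_k$. It may depend on a shared random seed that is independent of the data and the hypothesis.

Let $\beta_{n,N}(\alpha)$ be the infimum of $P_1(\text{accept }H_0)$ over schemes with $P_0(\text{reject }H_0)\le\alpha$. For fixed $\alpha\in(0,1)$, define
$$\delta_N^-=\liminf_{n\to\infty}\Big(K+\frac1n\log\beta_{n,N}(\alpha)\Big),\qquad \delta_N^+=\limsup_{n\to\infty}\Big(K+\frac1n\log\beta_{n,N}(\alpha)\Big).$$

Write $\eta=(Y_j)_{j\ne0}$ and $\ell=s_0-s_1$, and set
$$G(y)=p_0(y)\,E_0[\ell\ell^{\mathsf T}\mid Y_0=y],\qquad \Phi(y)=\Phi(y,\eta)=\int_0^1\ell(ty,\eta)\cdot y\,dt\ \in L^2(P_0).$$
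We use the continuous version of $G$ given in Section 3. For $d=1$, $G=p_0F$.

The difference $\Phi(y)-\Phi(y')$ is the change in the log-likelihood ratio when one observation changes from $y'$ to $y$. Call the pair *separating* if $\Phi$ is injective on $U=\{\det G>0\}$ outside a Lebesgue-null set.

We use Zador's theorem [9, Theorem 6.2] after a linear change of variables. There is $Q_d\in(0,\infty)$ such that, for every compact $A$ of volume $|A|>0$ and every $H\succ0$,
$$\lim_{N\to\infty}N^{2/d}\inf_{\#\mathcal C\le N}\int_A\min_{c\in\mathcal C}(y-c)^{\mathsf T}H(y-c)\,dy=Q_d(\det H)^{1/d}|A|^{1+2/d}. \tag{2}$$
Here $Q_1=1/12$ and $Q_2=5/(18\sqrt3)$.

**Theorem 1.** *Assume (H1)–(H3). Then $M=\int(\det G)^{1/(d+2)}dy$ is finite. Put $C_*=\frac12Q_dM^{1+2/d}$. For every $\alpha\in(0,1)$:*

*(a) $\limsup_NN^{2/d}\delta_N^+\le C_*$. This is achieved with the same deterministic quantizer at every sensor.*

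*(b) If the pair is separating, then*
$$\lim_{N\to\infty}N^{2/d}\delta_N^-=\lim_{N\to\infty}N^{2/d}\delta_N^+=C_*.$$

*(c) If $M>0$, then $\liminf_NN^{2/d}\delta_N^->0$, whether or not the pair is separating.*

For $d=1$, $\Phi$ is a $C^1$ curve in $L^2(P_0)$ with speed $v(y)=(E_0\ell(y,\eta)^2)^{1/2}$. Let $\mathcal H^1$ be one-dimensional Hausdorff measure in $L^2(P_0)$, and set
$$f(z)=\sum_{y\in U:\ \Phi(y)=z}\frac{G(y)}{v(y)^3},\qquad M_0=\int f^{1/3}\,d\mathcal H^1.$$

**Theorem 2.** *For every regular hidden Markov pair on a compact interval and every $\alpha\in(0,1)$,*
$$\lim_{N\to\infty}N^2\delta_N^\pm=M_0^3/24.$$
*Identical deterministic quantizers attain this limit. Moreover $M_0\le M$, with equality if and only if the pair is separating. Among the models of [1], $M/M_0$ is unbounded.*

The constant (1) equals $M^3/24$. It is therefore optimal exactly for separating pairs.

**Corollary 3.** *Consider a scalar Gaussian pair for which $R=1/S_1-1/S_0$ is not constant. Write $\langle\cdot\rangle$ for the average over frequencies, and put*
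$$V=\langle S_0\rangle,\qquad\mu=\langle RS_0\rangle/V,\qquad\tau^2=\langle R^2S_0\rangle-\mu^2V.$$
*With $\varphi$ the standard normal density,*
$$\lim_{N\to\infty}N^2\delta_N^\pm=\frac V{24}\Big(\int_{\mathbb R}\big[\varphi(t)(\mu^2Vt^2+\tau^2)\big]^{1/3}dt\Big)^3.$$

The example of [1] tests white noise of variance $\sigma^2$ against that noise plus a unit-variance AR(1) signal with coefficient $a\in(0,1)$. Put $u=\sigma^2(1+a^2)+1-a^2$ and $w=(u^2-4a^2\sigma^4)^{1/2}$. The limit is then
$$\frac{(1-a^2)^2}{24w^2}\Big(\int_{\mathbb R}\big[\varphi(t)(t^2+u/w-1)\big]^{1/3}dt\Big)^3.$$

For non-separating pairs outside Theorem 2, we obtain the order of the loss but not its constant.

## 3. Preliminaries

**The compact case.** For $I\subset J$, $s^I_{i,0}(y)$ is an average of $s^J_{i,0}$ over configurations that agree with $y$ on $I$. Hence
$$|s^I_{i,0}-s^J_{i,0}|\le\omega\Big(\operatorname{diam}\mathcal Y\sum_{j\in J\setminus I}c_j\Big).$$
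So the scores converge uniformly as $I\uparrow\mathbb Z$. The gradients $\nabla_{y_0}\log p_i(y_0\mid y_{-m:-1})$ converge uniformly for the same reason. These conditional densities integrate to one, so their logarithms also converge uniformly. By (H2), $P_0$ is ergodic. The chain rule and the ergodic theorem now give (H3b).

**Domination.** Put $B_k=C_0(2+\|Y\|_k)$, and write $B(y,\eta)$ for $B_0$ with $Y_0$ replaced by $y$. By Jensen's inequality, $B_0$ has a finite exponential moment. For $R\ge1$,
$$\max_j|y_j-Y_j|\le R\quad\Longrightarrow\quad|s^I_{i,k}(y)|\le RB_k. \tag{3}$$

Let $\ell^n_k=\nabla_{y_k}L_n$ and $\eta_k=(Y_{k+j})_{j\neq0}$. Equicontinuity, (H3b), stationarity and dominated convergence give, for every compact $V\subset\mathcal Y$,
$$\frac1n\sum_{k=1}^nE_0\sup_{u\in V\cup\{Y_k\}}\big|\ell^n_k(Y_{1:k-1},u,Y_{k+1:n})-\ell(u,\eta_k)\big|^2\to0. \tag{4}$$

**The conditional density.** Under $P_0$, the density of $Y_0$ given $(Y_j)_{0<|j|\le m}$ is proportional to $\exp\int_0^1s^{[-m,m]}_{0,0}(ty,\eta)\cdot y\,dt$. This expression converges locally uniformly in $y$. By martingale convergence, the conditional laws converge weakly, almost surely, to the law of $Y_0$ given $\eta$. That law therefore has a positive density $\gamma(y\mid\eta)$ with logarithmic gradient $s_0(y,\eta)$.

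Integrating $\gamma$ over the part of $\mathcal Y$ within distance $1/B(y,\eta)$ of $y$ shows that $\gamma(y\mid\eta)\le CB(y,\eta)^d$. By dominated convergence,
$$G(y)=E_0\big[\gamma(y\mid\eta)\,\ell(y,\eta)\ell(y,\eta)^{\mathsf T}\big]$$
is continuous. Define
$$r_\varepsilon(B)=4\omega(\varepsilon)B+2B^2(e^{\varepsilon B}-1),\qquad\rho_\varepsilon(y)=E_0\big[\gamma(y\mid\eta)\,r_\varepsilon(B(y,\eta))\big].$$
The exponential moment gives an $\varepsilon_0\in(0,1]$ such that
$$\int(\|G\|+\rho_{\varepsilon_0})(1+|y|)^4dy<\infty,\qquad \rho_\varepsilon\downarrow0\ \text{ locally uniformly as }\varepsilon\downarrow0. \tag{5}$$
Since $\int(1+|y|)^{-2d}dy<\infty$, Hölder's inequality gives $M<\infty$.

Below, $o_1$ denotes a random variable tending to zero in $L^1(P_0)$ as $n\to\infty$.

**Lemma 4.** *Let $H(Y)$ be an integrable random element of a separable Banach space. Let $u_k(y)$ be linear functionals of norm at most one, measurable in $y$. Put $W_k=u_k(Y_k)\big[H((Y_{k+j})_j)\big]$. Then $n^{-1}\sum_{k=1}^n(W_k-E_0W_k)=o_1$, uniformly in the $u_k$.*

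*Proof.* Approximate $H$ in $L^1$ by a bounded function of finitely many coordinates. The resulting error is uniform in the $u_k$. For the approximant, (H2) shows that $\mathrm{Cov}_0(W_j,W_k)\to0$ uniformly as $|j-k|\to\infty$. So the variance of the average tends to zero. ∎

Write $\pi_S$ for the uniform law on $S$, which is a point mass if $S$ is a singleton. Write $\mathrm{Var}_S$ for variance under $\pi_S$.

**Lemma 5.** *Let $S$ have positive volume and lie in a convex set of diameter at most $R$. Suppose that on this convex set $f_0,f_1>0$ and $|\nabla\log f_i|\le B$. Let $\nu_i\propto f_i\pi_S$ be probability measures and let $h=\log(f_0/f_1)$. Then*
$$\tfrac12e^{-RB}\,\mathrm{Var}_Sh\le D(\nu_0\|\nu_1)\le\tfrac12e^{RB}\,\mathrm{Var}_Sh.$$

*Proof.* Let $\nu_t\propto f_0^{1-t}f_1^t\pi_S$. Taylor's formula for $t\mapsto\log\int e^{-th}d\nu_0$ gives $D(\nu_0\|\nu_1)=\int_0^1(1-t)\mathrm{Var}_{\nu_t}h\,dt$. Now use $e^{-RB}\le d\nu_t/d\pi_S\le e^{RB}$ and $\mathrm{Var}\,h=\min_cE(h-c)^2$. ∎

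## 4. An exact decomposition of the loss

A *coarsening* specifies, at each site, a Borel set of *revealed* values and a countable Borel partition of the other values into bounded cells. Let $Z_k$ be $\{Y_k\}$ if $Y_k$ is revealed, and the cell containing $Y_k$ otherwise. Cells of volume zero are almost surely not visited, and we ignore them. Let $\Lambda_Z$ be the log-likelihood ratio of $Z=Z_{1:n}$.

Under $P_i$, the law of $Y_k$ given $(Y_{1:k-1},Z)$ is $\nu_{i,k}\propto f_{i,k}\pi_{Z_k}$, where
$$f_{i,k}(u)=\int p_i(Y_{1:k-1},u,y_{k+1:n})\prod_{j>k}\pi_{Z_j}(dy_j).$$
Put $h_k=\log(f_{0,k}/f_{1,k})$ and $D_k=D(\nu_{0,k}\|\nu_{1,k})\ge0$. The chain rule reads $L_n=\Lambda_Z+\sum_k\log\frac{d\nu_{0,k}}{d\nu_{1,k}}(Y_k)$. Hence
$$\Lambda_Z=E_0\Big[L_n-\sum_kD_k\,\Big|\,Z\Big]. \tag{6}$$

Differentiation under the integral gives an *averaging property*: $\nabla\log f_{i,k}(u)$ is an average of $s^{[1,n]}_{i,k}(Y_{1:k-1},u,y_{k+1:n})$ over $y_j\in Z_j$, $j>k$.

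Two facts connect (6) with testing.

**Lower bound on the loss.** Let $\mathcal A\in\sigma(Z)$ be an acceptance event with $P_0(\mathcal A)\ge1-\alpha$. Apply Jensen's inequality to $P_1(\mathcal A)=P_0(\mathcal A)E_0[e^{-\Lambda_Z}\mid\mathcal A]$. This gives
$$x_n:=K+\frac1n\log P_1(\mathcal A)\ \ge\ \frac1nE_0\Big[\sum_kD_k\,\Big|\,\mathcal A\Big]-o(1), \tag{7}$$
uniformly in $Z$ and $\mathcal A$. Indeed, conditioning on $\mathcal A$ multiplies an $L^1$ error by at most $1/(1-\alpha)$.

By Markov's inequality, a randomized scheme with errors $(\alpha,\beta)$ has a seed value with errors at most $((1+\alpha)/2,\,C_\alpha\beta)$. Our lower bounds do not depend on $\alpha$, so it suffices to prove them for deterministic schemes. In particular, (7) gives $\delta_N^-\ge0$.

**Upper bound on the loss.** Suppose that the log-likelihood ratio $\Lambda$ of the messages of an $N$-level quantizer satisfies $\Lambda/n\ge K-a-o_1$. For $a'>a$, accept $H_0$ when $\Lambda\ge n(K-a')$. The false-alarm probability tends to zero, and the miss probability is at most $e^{-n(K-a')}$. Thus
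$$\Lambda/n\ge K-a-o_1\quad\Longrightarrow\quad\delta_N^+\le a. \tag{8}$$

**Proposition 6.** *Suppose all cells have diameter at most $\varepsilon\le\varepsilon_0$. Let $\Sigma_k(y)$ be the covariance matrix of the uniform law on the cell containing $y$ at site $k$, and zero if $y$ is revealed. Put*
$$a_n^\pm=\frac1n\sum_k\int\operatorname{tr}\big[(\tfrac12G\pm\rho_\varepsilon I)\Sigma_k\big]\,dy.$$
*Then $a_n^--o_1\le n^{-1}\sum_kD_k\le a_n^++o_1$, uniformly over such coarsenings.*

*Proof.* Write $l=\ell^n_k(Y)$ and $\Sigma=\Sigma_k(Y_k)$. On the convex hull of $Z_k$, the averaging property gives $|\nabla\log f_{i,k}|\le B_k$ and $|\nabla h_k-l|\le2\omega(\varepsilon)$.

A $b$-Lipschitz function has variance at most $b^2\operatorname{tr}\Sigma$ under $\pi_{Z_k}$. Comparing the standard deviations of $h_k$ and $u\mapsto l\cdot u$ therefore gives
$$|\mathrm{Var}_{Z_k}h_k-l^{\mathsf T}\Sigma l|\le8\omega(\varepsilon)B_k\operatorname{tr}\Sigma,\qquad\mathrm{Var}_{Z_k}h_k\le4B_k^2\operatorname{tr}\Sigma.$$
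By Lemma 5,
$$|D_k-\tfrac12l^{\mathsf T}\Sigma l|\le r_\varepsilon(B_k)\operatorname{tr}\Sigma.$$
Average over $k$, and replace $l$ by $\ell(Y_k,\eta_k)$ using (4). Then apply Lemma 4 to $\ell\ell^{\mathsf T}$ and to $r_\varepsilon(B_0)$. ∎

For the regular quantizer sequences of [1, 2], Proposition 6 and (6)–(8) recover their loss formulas under our hypotheses.

## 5. Proof of Theorem 1(a)

Fix a small $\theta>0$. Let $V=\mathcal Y$ in the compact case. Otherwise let $V=[-R,R]^d$, with $R$ a large integer.

**Cells in $V$.** By continuity of $G$, we can partition $V$, up to a null set, into finitely many convex bodies $V_b$ with the following property. There are positive definite matrices $G_b\succeq G$ on $V_b$ for which the numbers $m_b=|V_b|(\det G_b)^{1/(d+2)}$ have sum $m\le M+\theta$.

For $V_b$, take $\lfloor(1-2\theta)Nm_b/m\rfloor$ points that are asymptotically optimal in (2) with $H=G_b$. Add a net of $\lfloor\sqrt N\rfloor$ points. Partition $V_b$ into the Voronoi cells for the norm defined by $G_b$. The net forces the cell diameters to zero.

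The centroid of a cell minimizes its quadratic error. Hence
$$\int_V\operatorname{tr}(G\Sigma)\le\sum_b\int_{V_b}\operatorname{tr}(G_b\Sigma)\le(Q_d+o(1))\,m^{1+2/d}\big((1-2\theta)N\big)^{-2/d}.$$
This also gives $\int_V\operatorname{tr}\Sigma=O(N^{-2/d})$. So $\int_V\rho_\varepsilon\operatorname{tr}\Sigma=o(N^{-2/d})$ whenever $\varepsilon=\varepsilon_N\to0$. In the compact case, Proposition 6, (6) and (8) finish the proof as $\theta\to0$.

**Cells outside $V$.** Tile the complement of $V$, up to a null set, by unit cubes $z+[0,1)^d$, $z\in\mathbb Z^d$. If $|z|\le N^{1/(4d)}$, cut the cube into $\lceil N^{1/d}(1+|z|)^{-2}\rceil^d$ equal subcubes. For $R$ large and then $N$ large, there are at most $\theta N$ such subcubes in total. Let $O$ be the union of the other unit cubes. For now, cut $O$ into cubes of side $1/N$.

All diameters tend to zero uniformly. Outside $V$ we have $\operatorname{tr}\Sigma(y)\le CN^{-2/d}(1+|y|)^4$, with $C$ depending only on $d$. By (5), these cells add at most $\theta N^{-2/d}$ to $a_n^+$ if $R$ is large. Call this countable coarsening $Z$.

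**Merging $O$.** Now make $O$ a single cell. The resulting quantizer has at most $N$ cells for large $N$. Let $Z'$ be its output and let $E=\{k:Y_k\in O\}$. The probabilities of the observed outputs satisfy
$$P_0(Z')\ge P_0(Z),\qquad\frac{P_1(Z)}{P_1(Z')}\ge\frac{P_1(Z)}{P_1(Z_{E^c})}\ge N^{-d\,\#E}\inf_{y\in\prod_kZ_k}p_1(y_E\mid y_{E^c}).$$
By (H3c),
$$\Lambda_{Z'}\ge\Lambda_Z-\sum_k\mathbf 1\{Y_k\in O\}(d\log N+CB_k^2).$$
By the ergodic theorem, the last sum divided by $n$ converges in $L^1$ to its mean. By (H3a), this mean decays faster than every power of $N$. Apply Proposition 6, (6) and (8), and let $\theta\to0$. ∎

## 6. The converse

A cell may consist of many distant pieces, which the fusion center might tell apart using the other messages. Step 2 below shows that when the loss is small, cells rarely join regions with different values of $\Phi$.

**Proposition 7.** *Let $A_{b,s}\subset\mathcal Y$ be finitely many disjoint compact sets of positive volume and diameter at most $\varepsilon\le\varepsilon_0$. Put $A_b=\bigcup_sA_{b,s}$. Suppose that the sets $\Phi(A_b)$ are pairwise disjoint. Suppose also that $G-2\rho_\varepsilon I\succeq G_{b,s}\succ0$ on $A_{b,s}$, for constant matrices $G_{b,s}$. Then*
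$$\liminf_NN^{2/d}\delta_N^-\ge W:=\frac{Q_d}2\Big(\sum_bw_b^{d/(d+2)}\Big)^{1+2/d},\qquad w_b=\sum_s(\det G_{b,s})^{1/d}|A_{b,s}|^{1+2/d}.$$

*Proof.* Let $A=\bigcup_bA_b$. For a quantizer $\xi$ with cells $S$, let $c_{S,b,s}$ be the centroid of $S\cap A_{b,s}$. Define
$$\mathcal D(\xi)=\frac12\sum_{S,b,s}\int_{S\cap A_{b,s}}(y-c_{S,b,s})^{\mathsf T}G_{b,s}(y-c_{S,b,s})\,dy,$$
$$\chi(\xi)=\sum_S\Big(|S\cap A|-\max_b|S\cap A_b|\Big).$$
Take any deterministic scheme of level $\alpha$, with acceptance event $\mathcal A$ and with $x_n$ as in (7).

**Step 1: the loss controls $\mathcal D$.** Reveal all values outside $A$, and use the cells $S\cap A_{b,s}$ inside $A$. This coarsening determines the messages. So (7) and Proposition 6 give
$$x_n\ge\frac1n\sum_k\mathcal D(\xi_k)-o(1). \tag{9}$$

**Step 2: the loss controls $\chi$.** Let $R=\max(1,\operatorname{diam}A)$ and $S_k(y)=A\cap\xi_k^{-1}(\xi_k(y))$. Fix an integer $q\ge1$ and a residue class modulo $q$. Reveal $Y_k$ unless $k$ lies in this class and $Y_k\in A$. In that case put $Z_k=S_k(Y_k)$. This coarsening also determines the messages.

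Hidden sites are at least $q$ apart, and all hidden values lie in $A$. Consider a hidden site $k$. By the averaging property and (H1), $h_k$ differs from
$$L_{n,k}(u):=L_n(Y_{1:k-1},u,Y_{k+1:n})$$
by a function whose oscillation on the convex hull of $A$ is at most
$$\tau_q=2R\,\omega\Big(R\sum_{j\ge q}c_j\Big).$$
Note that $\tau_q\to0$ as $q\to\infty$. By Lemma 5 and (3), every $k$ in the residue class satisfies
$$D_k\ge\tfrac14\mathbf 1\{Y_k\in A\}\,e^{-R^2B_k}\,\mathrm{Var}_{S_k(Y_k)}L_{n,k}-\tau_q^2.$$

Insert this into (7) and sum over the $q$ classes. By (4), we may replace $L_{n,k}$ by $\Phi(\cdot,\eta_k)$ inside the variance. We may then remove the conditioning on $\mathcal A$ by Lemma 4, applied in $C(A\times A)$ to $(u,u')\mapsto e^{-R^2B_0}(\Phi(u)-\Phi(u'))^2$. The result is
$$qx_n+\tau_q^2+o(1)\ge\frac1{8n}\sum_k\int_A\iint\Psi(y,u,u')\,\pi_{S_k(y)}(du)\,\pi_{S_k(y)}(du')\,dy,$$
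where
$$\Psi(y,u,u')=E_0\big[\gamma(y\mid\eta)\,e^{-R^2B(y,\eta)}(\Phi(u)-\Phi(u'))^2\big].$$

By Fatou's lemma, $\Psi$ is lower semicontinuous. It is positive on the compact set $A\times\bigcup_{b\ne b'}(A_b\times A_{b'})$, so it has a positive lower bound there.

Two independent uniform points of a set $S\subset A$ lie in different $A_b$ with probability $1-\sum_b\pi_S(A_b)^2\ge1-\max_b\pi_S(A_b)$. So there is $\kappa_1>0$, independent of $q$ and of the scheme, such that
$$qx_n+\tau_q^2+o(1)\ge\frac{\kappa_1}n\sum_k\chi(\xi_k). \tag{10}$$

**Step 3: two geometric bounds.** Apply (2) to a single $A_{b,s}$. The infimum in (2) is positive for each codebook size. Hence there is $\kappa_2>0$ such that every quantizer with $N'$ levels satisfies
$$\mathcal D(\xi)\ge\kappa_2N'^{-2/d}. \tag{11}$$

We claim that for each $\theta\in(0,1)$ there are $N_0$ and $\chi_0>0$ such that
$$N'\ge N_0,\quad\chi(\xi)\le\chi_0\quad\Longrightarrow\quad\mathcal D(\xi)\ge(1-\theta)WN'^{-2/d}. \tag{12}$$

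Assign each cell $S$ to an index $b$ maximizing $|S\cap A_b|$. Let $n_b$ cells be assigned to $b$, so that $\sum_bn_b\le N'$. The points that lie in some $A_b$ but whose cell is assigned elsewhere have total volume $\chi(\xi)$.

Fix $t>0$. On $A_{b,s}$, form a codebook from the centroids $c_{S,b,s}$ of the cells assigned to $b$. Add a net of $\lceil tN'\rceil$ points with covering radius $O((tN')^{-1/d})$, which serves the points assigned elsewhere. By (2) and Hölder's inequality,
$$2\mathcal D(\xi)+C\chi(\xi)(tN')^{-2/d}\ge(Q_d-o(1))\sum_bw_b\big(n_b+\lceil tN'\rceil\big)^{-2/d}\ge\frac{2W-o(1)}{((1+Ct)N')^{2/d}}.$$
Here $o(1)\to0$ as $N'\to\infty$, uniformly in $\xi$, and $C$ does not depend on $t$. Choosing $t$, then $\chi_0$ and $N_0$, proves (12).

**Step 4: conclusion.** For each $N$, take schemes along a subsequence of $n$ with $x_n\to\delta_N^-$. Call sensor $k$ *bad* if $N_k<N_0$ or $\chi(\xi_k)>\chi_0$. By (9)–(11), the upper limit $\epsilon_N$ of the fraction of bad sensors satisfies
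$$\epsilon_N\le\frac{N_0^{2/d}\delta_N^-}{\kappa_2}+\frac{q\delta_N^-+\tau_q^2}{\kappa_1\chi_0}\qquad\text{for every }q.$$
Theorem 1(a) gives $\delta_N^-\to0$. Letting $N\to\infty$ and then $q\to\infty$ shows that $\epsilon_N\to0$.

We may assume $\kappa_2\le(1-\theta)W$. Apply the arithmetic–geometric mean inequality in (9), and use (11), (12) and $\prod_kN_k\le N^n$. This gives
$$\delta_N^-\ge\kappa_2^{\epsilon_N}\big((1-\theta)W\big)^{1-\epsilon_N}N^{-2/d}.$$
Let $N\to\infty$ and then $\theta\to0$. ∎

**Proof of Theorem 1(b) and (c).** If $M=0$, (b) follows from (a). Suppose $M>0$. For (c), apply Proposition 7 to one small closed ball in $U$.

For (b), choose a compact subset of $U$ on which $\Phi$ is injective and which carries all but $\theta$ of the integral $M$. For small $\varepsilon$, we have $2\rho_\varepsilon I\preceq\theta G$ on this set. Choose finitely many disjoint compact subsets $A_b$ of it, of positive volume and diameter at most $\varepsilon$, that carry all but $2\theta$ of $M$. Pick $y_b\in A_b$.

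If $\varepsilon$ is small enough, Proposition 7 applies with one set for each $b$ and with $G_{b,1}=(1-2\theta)G(y_b)$. As $\varepsilon\to0$ and then $\theta\to0$, $W$ tends to $C_*$. ∎

## 7. Proof of Theorem 2

Since $\gamma>0$, we have $U=\{v>0\}$. If $U$ is empty, Theorem 1 gives the result. Assume it is not.

We use the area formula for Lipschitz curves in a metric space [16]: for Borel $\phi\ge0$,
$$\int_U\phi\,v\,dy=\int\sum_{y\in U:\,\Phi(y)=z}\phi(y)\,d\mathcal H^1(z). \tag{13}$$
In particular, almost every fiber of $\Phi|_U$ is finite, and
$$M=\int\sum_{y\in U:\,\Phi(y)=z}\big(G(y)/v(y)^3\big)^{1/3}d\mathcal H^1(z).$$
Strict subadditivity of the cube root gives $M_0\le M$, with equality exactly when almost every nonempty fiber is a single point. By (13), this is the separating property.

### Sheets and the lower bound

Partition $U$ into countably many intervals $I_s$ on each of which $\Phi$ is bi-Lipschitz. Classify the points $z\in\Phi(U)$ by the set $\{s:z\in\Phi(I_s)\}$, which is finite for almost every $z$.

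Fix a small $\theta>0$. Choose finitely many disjoint compact sets $\Gamma_b$, each inside one class with a finite index set. Call the nonempty sets $A_{b,s}=I_s\cap\Phi^{-1}(\Gamma_b)$ *sheets*. Each sheet is compact, and $\Phi$ maps it homeomorphically onto $\Gamma_b$. Define $A_b$ and $A$ as in Proposition 7. By inner regularity and (13), we can arrange that
$$m_b:=\int_{\Gamma_b}f^{1/3}d\mathcal H^1>0,\qquad m:=\sum_bm_b>M_0-\theta,\qquad\int_{\mathcal Y\setminus A}G<\theta^3. \tag{14}$$

Choose $\varepsilon\le\varepsilon_0$ with $2\rho_\varepsilon\le\theta G$ on $A$. Then subdivide and slightly shrink the $\Gamma_b$, preserving (14). Do this so that each sheet has diameter at most $\varepsilon$, and $G$ and $v$ vary on it by a factor of at most $1+\theta$.

Apply Proposition 7 with $G_{b,s}=(1-\theta)\min_{A_{b,s}}G$. By (13), $|A_{b,s}|=(1+O(\theta))\mathcal H^1(\Gamma_b)/v(y)$ for every $y\in A_{b,s}$. Hence $w_b^{1/3}=(1+O(\theta))m_b$. Letting $\theta\to0$ gives $\liminf_NN^2\delta_N^-\ge M_0^3/24$.

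### The folded quantizer

Fix $\theta$ and the sheets. For each $b$ choose one sheet $A_b^0$. For $y\in A_b$, let $Ty$ be the point of $A_b^0$ with $\Phi(Ty)=\Phi(y)$. Put $Ty=y$ outside $A$. On sequences, $T$ acts coordinatewise.

Let $n_b=(1-2\theta)Nm_b/m$. Use the cells $T^{-1}(A_b^0\cap J)$, where $J$ runs over a grid of intervals of length $|A_b^0|/n_b$. Since $A_b^0$ is compact, $(1+o(1))n_b$ of these cells are nonempty. Partition $\mathcal Y\setminus A$ by a grid of $\lceil\theta N\rceil$ equal intervals. For large $N$ there are at most $N$ cells.

Let $Z$ be the output. Let $t_k$ and $\sigma^2(Y_k)$ be the mean and variance of $\pi_{T(Z_k)}$, and put $l_k=\ell^n_k(t_{1:n})$. These quantities depend only on $Z$. The sets $T(Z_k)$ have diameter $O(1/N)$. We need three facts.

**(i) Invariance.** If $\Phi(u)=\Phi(u')$, then $\int_u^{u'}\ell(t,\eta)\,dt=0$ for every $\eta$, by continuity and because $P_0$ has full support. The scores converge uniformly. So replacing $y_k$ by $Ty_k$ changes $L_n$ by a bounded amount, which tends uniformly to zero as $\min(k,n-k)\to\infty$. Hence
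$$\sup|L_n-L_n\circ T|=o(n).$$
Now make such a replacement at a site $j\ne0$, for two different values of $y_0$, and subtract. As $I\uparrow\mathbb Z$, this shows that the increments of $\Phi(\cdot,\eta)$ are unchanged when $\eta_j$ is replaced by $T\eta_j$. By continuity in the product topology, $\ell(u,T\eta)=\ell(u,\eta)$.

**(ii) Tangents.** If $y$ is not isolated in its sheet, the same chords approximate the tangents of $\Phi$ at $y$ and at $Ty$. So for all but countably many $y\in A$,
$$\ell(Ty,\eta)/v(Ty)=\pm\,\ell(y,\eta)/v(y)\quad\text{almost surely}.$$

**(iii) Near uniformity.** Given $X_k=x$, (13) shows that the density of $TY_k$ at $u\in A_b^0$ is $\sum_{y:Ty=u}g(x,y)v(u)/v(y)$. Outside $A$ it is $g(x,u)$. These functions of $u$ are equicontinuous and bounded below. Therefore, given $(X,Z)$, the variables $TY_k$ are independent and have densities $1+o(1)$ with respect to $\pi_{T(Z_k)}$, uniformly as $N\to\infty$.

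### The upper bound

Condition on $Z$ and consider the martingale $\mathcal M_k=E_0[L_n(TY)\mid Y_{1:k},Z]$. The following estimates in $N$ are uniform in $n$, $k$ and the data.

Compare two values $y_k,y_k'\in Z_k$ with the same past. In both cases $(X_j)_{j\ge k}$ is a Markov chain with the same transitions. By the minorization in Section 8, the two chains can be coupled so that $P(X_j\ne X_j')\le C\varrho^{j-k}$, with $\varrho<1$. For $j>k$, draw the observations from their conditional laws, taking $Y_j=Y_j'$ whenever $X_j=X_j'$. By (iii),
$$E|TY_j-TY_j'|\le O(1/N)\varrho^{j-k},\qquad|E(TY_j-TY_j')|\le o(1/N)\varrho^{j-k}.$$
By the mean value theorem and (H1),
$$L_n(TY)-L_n(TY')=\sum_{j\ge k}(l_j+o(1))(TY_j-TY_j').$$
Take expectations, and then average over $y_k'$. This gives
$$\mathcal M_k-\mathcal M_{k-1}=l_k(TY_k-t_k)+o(1/N).$$

These increments are $O(1/N)$. By (iii), their conditional variances are $l_k^2\sigma^2(Y_k)+o(N^{-2})$. Consequently
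$$E_0\big[e^{-(\mathcal M_k-\mathcal M_{k-1})}\mid Y_{1:k-1},Z\big]\le\exp\big(\tfrac12l_k^2\sigma^2(Y_k)+o(N^{-2})\big).$$
The right side depends only on $Z$, so the bound can be iterated. Using $\Lambda_Z=-\log E_0[e^{-L_n}\mid Z]$ and (i), we get
$$\frac{\Lambda_Z}n\ge K-\frac1{2n}\sum_kl_k^2\sigma^2(Y_k)-o(N^{-2})-o_1.$$

By (H1) and (i), we may replace $l_k$ by $\ell(TY_k,\eta_k)$ within the same errors. The ergodic theorem and (8) give
$$\delta_N^+\le\tfrac12E_0\big[\ell(TY_0,\eta)^2\sigma^2(Y_0)\big]+o(N^{-2}).$$
By (ii) and (13), the expectation equals
$$\int_{\mathcal Y\setminus A}G\sigma^2\,dy+\sum_b\int_{A_b^0}v(u)^3f(\Phi(u))\,\sigma^2(u)\,du.$$

The first term is $O(\theta)N^{-2}$ by (14). On $A_b^0$ we have $v^3\,(f\circ\Phi)=(1+O(\theta))(m_b/|A_b^0|)^3$. Comparing each centroid with the midpoint of its grid interval gives
$$\int_{A_b^0}\sigma^2\,du\le(1+o(1))\frac{|A_b^0|^3}{12n_b^2}.$$
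Thus $\limsup_NN^2\delta_N^+\le M_0^3/24+O(\theta)$. Let $\theta\to0$.

### The gap is unbounded

Take $\mathcal Y=[0,1]$, states $x=\pm\frac12$, and $g(x,y)=1+x\cos(\pi jy)$ for an integer $j\ge1$. Take two positive transition matrices with $K>0$, for example i.i.d. states with different means. All assumptions of [1] hold.

Here $M>0$. Otherwise $\ell\equiv0$, so $L_n$ has oscillation $o(n)$ and $K=0$.

The $j$ monotone branches of the cosine contribute equally to $f$ and to $M$. Hence $M_0\le j^{1/3}M/j$. So (1) is at least $j^2$ times the optimum. ∎

## 8. Verification of the hypotheses

### Regular hidden Markov pairs

We use the standard minorization of the posterior chain [14]. Given the observations, or cells containing them, $X$ is an inhomogeneous Markov chain. Suppose $m=1$ and let $q$ be the transition density. The posterior transition densities are proportional to $q(x,x')b(x')$ for some $b\ge0$. They therefore dominate $(\sigma^-/\sigma^+)\,b/\int b\,d\lambda$.

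For compact $\mathcal Y$, $g$ is bounded above and below. The same argument then applies to the $m$-step transitions, with a smaller constant.

In both cases, two copies of the posterior chain can be coupled with geometric tails. Hence, for some $\varrho\in(0,1)$,
$$|\mathrm{Cov}(\phi_1(X_j),\phi_2(X_k)\mid y_I)|\le C\varrho^{|j-k|}\operatorname{osc}\phi_1\operatorname{osc}\phi_2. \tag{15}$$
Differentiation gives
$$s^I_{i,k}(y)=E_i[\psi(X_k,y_k)\mid y_I],\qquad\nabla_{y_j}E_i[\phi(X_k)\mid y_I]=\mathrm{Cov}_i(\phi(X_k),\psi(X_j,y_j)\mid y_I).$$
Uniform continuity gives $|\psi(x,y)|\le C(1+|y|)$. So (H1) holds with $c_j\propto\varrho^{|j|}$. Uniform ergodicity of $X$ gives (H2).

Now let $\mathcal Y=\mathbb R^d$. Condition (H3a) is immediate.

For (H3b), let $I=[-l,l']$. Adding observations to the left of $I$ reweights the posterior law of $X_I$ by a function of $X_{-l}$. The supremum of this function is at most $(\sigma^+/\sigma^-)^2$ times its infimum. By (15), the posterior mean of $\phi(X_0)$ changes by $O(\varrho^l\operatorname{osc}\phi)$. The same holds on the right, with $l'$. Taking $\phi=\psi(\cdot,y_0)$ proves that the scores converge.

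Next take $l'=0$ and
$$\phi(x)=\frac{\int q(x,x')g(x',y_1)\lambda(dx')}{\int g(x',y_1)\lambda(dx')}\in[\sigma^-,\sigma^+].$$
This shows that $\log\frac{p_0}{p_1}(y_1\mid y_{-l:0})$ is bounded and converges uniformly. The ergodic theorem completes (H3b).

Finally, the laws $g(x,\cdot)$ are uniformly tight. So each $g(x,\cdot)$ exceeds a fixed positive constant somewhere in a fixed ball. The growth bound on $\psi$ then gives $\log g(x,y)\ge-C(1+|y|)^2$. Since $p_1(y_E\mid y_{I\setminus E})\ge\prod_{k\in E}\inf_xg(x,y_k)$, (H3c) follows.

### Gaussian pairs and Corollary 3

The covariance matrices $C_i^I$ have eigenvalues in a fixed compact subset of $(0,\infty)$. The score vector is $-(C_i^I)^{-1}y$.

We use the noncommutative Wiener lemma [15]: if a matrix $(A_{jk})_{j,k\in\mathbb Z}$ is invertible on $\ell^2$ and $\sum_t\sup_j|A_{j,j+t}|<\infty$, then its inverse has the same summability property. Apply it to the block-diagonal matrix with blocks $C_i^{[1,n]}$, $n\ge1$, padded by the identity. The entries of all the $(C_i^I)^{-1}$ are then dominated by one summable sequence in $j-k$. This gives (H1).

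The inverses of the finite sections of a positive invertible operator converge strongly to its inverse. Together with the domination, this gives convergence of the scores. Together with Szegő's theorem on Toeplitz determinants, it also gives convergence of $E_0L_n/n$. Up to a constant, $L_n$ is a quadratic form of bounded operator norm, so $\mathrm{Var}_0L_n=O(n)$. This proves (H3b).

The joint law of two distant windows converges in total variation to the product of their laws, which gives (H2). Condition (H3a) is clear.

The conditional law of $Y_E$ is Gaussian, and its precision matrix is a principal submatrix of $(C_1^I)^{-1}$. Hence
$$-\log p_1(y_E\mid y_{I\setminus E})\le C\sum_{k\in E}\big(1+|s^I_{1,k}(y)|^2\big),$$
which gives (H3c).

Let $R_j$ be the $(0,j)$ block of the difference of the inverse covariance operators, whose symbol is $S_1^{-1}-S_0^{-1}$. Then
$$\ell=\sum_jR_jY_j,\qquad\Phi(y)=\tfrac12y^{\mathsf T}R_0y+y\cdot\sum_{j\ne0}R_jY_j.$$
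If $\sum_{j\ne0}R_jR_j^{\mathsf T}\succ0$, the last sum is a nondegenerate Gaussian vector. Then $\Phi$ is injective and Theorem 1(b) applies.

For $d=1$, this condition says that $R$ is not constant. Gaussian regression gives $E_0[\ell^2\mid Y_0=y]=\mu^2y^2+\tau^2$, and Corollary 3 follows.

In the AR(1) example, $R(\vartheta)=-(1-a^2)/[\sigma^2(u-2a\sigma^2\cos\vartheta)]$. The averages of $(u-2a\sigma^2\cos\vartheta)^{-1}$ and of its square are $1/w$ and $u/w^3$. These give the stated constant. ∎
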